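\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\O{\mathcal O}\def\A{\mathcal A}\def\N{\mathcal N}
\def\T{\mathcal T}\def\V{\mathcal V}\def\B{\mathfrak B}
\def\ad{\triangleright}\def\ot{\otimes}
\def\id{\mathrm{id}}\def\Tr{\operatorname{Tr}}\def\tr{\operatorname{tr}}

\title[Compact quantum Gelfand pairs of rank one]{Classification of the zonal spherical functions\\ of compact quantum Gelfand pairs of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a quantum subgroup of an arbitrary compact quantum group $G$, and suppose that $(G,K)$ is a Gelfand pair whose zonal spherical functions form a system of orthogonal polynomials in one variable. These polynomials are shown to be either the Jacobi polynomials of a sphere or projective space, or the little $q$-Jacobi polynomials of a quantum complex projective space. No deformation parameter, $R$-matrix, difference equation or amenability is assumed. At the level of spherical functions this extends Wang's classification of two-point homogeneous spaces to all compact quantum groups.
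\end{abstract}
\maketitle

\section{Introduction}

By Wang's theorem \cite{Wa} the compact connected two-point homogeneous spaces are the spheres and the projective spaces. Their zonal spherical functions are Jacobi polynomials $P^{(\alpha,\beta)}_n$, cf.\ \cite{Ga}, with
\begin{equation}
(\alpha,\beta)=(\tfrac r2-1,\tfrac r2-1),\quad (\tfrac r2-1,-\tfrac12),\quad (r-1,0),\quad (2r-1,1),\quad (7,3),\qquad r=1,2,\dots
\tag{1.1}
\end{equation}
This settles which orthogonal polynomials owe their product and addition formulas to a compact Gelfand pair.

Quantum groups have produced new examples. The quantum $SU(2)$ group and its diagonal subgroup give the little $q$-Legendre polynomials and Koornwinder's addition formula for them \cite{K1}. More generally, the quantum complex projective spaces give the little $q$-Jacobi polynomials
\begin{equation}
p_n(\,\cdot\,;q^{r-1},1;q),\qquad 0<q<1,\quad r=1,2,\dots,
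\tag{1.2}
\end{equation}
cf.\ Noumi, Yamada and Mimachi \cite{NYM} and Dijkhuizen and Stokman \cite{DS}. In order to reach Askey--Wilson polynomials Koornwinder \cite{K3} replaced the subgroup by a coideal. Koelink's addition formula for the big $q$-Legendre polynomials \cite{Koe} uses a subgroup on one side and a coideal on the other. For the later development see Letzter \cite{Let} and Schl\"osser \cite{Sch}.

All this work starts from a Drinfeld--Jimbo deformation. Gelfand pairs, however, have been defined for arbitrary compact quantum groups by Koornwinder \cite{K2}, see also \cite{Fl}, \cite{Va}, and most compact quantum groups are not deformations of Lie groups. So one may ask which orthogonal polynomials can be obtained at all. Other quantum groups might yield the missing real values of the parameters, or the big $q$-Jacobi polynomials without coideals, or families outside the Askey scheme.

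We show that none of this happens. If $K$ is a quantum subgroup of a compact quantum group $G$ and the zonal spherical functions of the Gelfand pair $(G,K)$ are polynomials of degrees $0,1,2,\dots$ in one variable $x$, then they belong to (1.1) or (1.2). This is theorem~8.4. The characterisation theorems of Leonard \cite{Leo} and of Connett, Markett and Schwartz \cite{CMS} assume a dual recurrence relation, respectively a product formula with a support condition, and they leave the parameters continuous. Here the difference equation, the base $q$ and the integer $r$ are all part of the conclusion.

The starting point is that left and right multiplication by $x$ satisfy an algebraic relation on the matrix elements of a fixed representation. This relation turns out to be commutation, anticommutation or $q$-commutation, and that determines the family. The parameters are then found from a braiding on the cotangent space of $G/K$ at the base point. Several tools are adapted from other work. Asymptotic commutation of left and right creation operators, which we prove in general in \S3, was used for free orthogonal quantum groups by Vaes and Vergnioux \cite{VV}, see also \cite{HN}. The dimension count in corollary~3.2 is of the kind used by Elek \cite{El}. Integrality is obtained from the positivity of traces of antisymmetrisers, as in \cite{DR} and \cite{We}.

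It should be stressed that we classify the spherical functions and not the pairs $(G,K)$, and that $K$ is a genuine quantum subgroup. The corresponding problem for coideals is not solved here.

The contents are as follows. Section 2 fixes the notation. Section 3 deals with the recurrence coefficients and section 4 with the algebraic relation. Continuous and discrete spectrum are treated in sections 5 and 6. The parameters are determined in sections 7 and 8.

\section{Preliminaries on orthogonal polynomials and compact quantum groups}

For $0<q<1$, $0<aq<1$ and $bq<1$ the little $q$-Jacobi polynomials $p_n(y;a,b;q)$ are orthogonal for the probability measure with masses proportional to
\begin{equation}
(aq)^j\,(bq;q)_j/(q;q)_j\qquad\text{at } y=q^j,\quad j\in\Z_+,
\tag{2.1}
\end{equation}
cf.\ \cite[\S7.3]{GR}. Its moments are $(aq;q)_k/(abq^2;q)_k$, so that
\begin{equation}
\frac{(\text{mean})^2}{\text{variance}}=\frac{(1-aq)(1-abq^3)}{aq(1-q)(1-bq)}.
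\tag{2.2}
\end{equation}
We also need the Sonine--Hahn theorem, cf.\ \cite[Ch.~V]{Ch}. If polynomials are orthogonal for a positive measure of compact support and their derivatives are orthogonal as well, then they are Jacobi polynomials up to an affine change of variable.

For compact quantum groups and their representation categories we refer to \cite{NT}. Let $\O$ be the Hopf $*$-algebra of matrix elements of $G$, with counit $\varepsilon$, antipode $S$ and faithful Haar state $h$. A unitary representation $(u_{ij})$ has a canonical positive matrix $F$, which we take diagonal, and quantum dimension $d=\Tr F=\Tr F^{-1}$. We have
\begin{equation}
S^2(u_{ij})=F_iF_j^{-1}u_{ij},\qquad \sum_iF_iu_{ij}u_{il}^*=\delta_{jl}F_j,\qquad h(u_{ij}w)=F_iF_jh(wu_{ij}),
\tag{2.3}
\end{equation}
and in the irreducible case $h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}F_j/d$ and $h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}F_i^{-1}/d$.

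A quantum subgroup $K$ is given by a surjective Hopf $*$-homomorphism $\pi\colon\O\to\O(K)$. Put $J=\ker\pi$, $E_l=(h_K\pi\ot\id)\Delta$, $E_r=(\id\ot h_K\pi)\Delta$ and $E=E_lE_r$. These conditional expectations preserve $h$ and each $J^n$. Let
$$B=E_r\O=\O(G/K),\qquad \A=E\O=\O(K\backslash G/K),\qquad I=B\cap J.$$
Since $\O(K)$ is cosemisimple, $J=I\O=\O I$, cf.\ \cite[\S1]{MS}. Applying $E_r$ gives $B\cap J^2=I^2$. The adjoint action $u\ad w=u_{(1)}wS(u_{(2)})$ preserves $B$, and
\begin{equation}
uw=(u_{(1)}\ad w)u_{(2)},\quad \Delta(u\ad w)=u_{(1)}w_{(1)}S(u_{(3)})\ot u_{(2)}\ad w_{(2)},\quad J^k\ad J^l\subset J^{k+l}.
\tag{2.4}
\end{equation}

We call $(G,K)$ a \emph{Gelfand pair of rank one} if the following two conditions hold. In each irreducible representation of $G$ the $K$-fixed vectors form a space of dimension at most one. The zonal spherical functions, i.e.\ the diagonal matrix elements of the $K$-fixed unit vectors, can be numbered as $\varphi_n=R_n(x)$, $n\in\Z_+$, with $x\in\A$ and $R_n$ a polynomial of degree $n$. \emph{This is assumed from now on.}

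We take $x=\varphi_1$, so that $\A=\C[x]$ and $R_n(1)=1$. Since $x^*$ is a spherical function generating $\A$, we have $x^*=x$, and then $\varphi_n^*=\varphi_n$. Let $U^n=(u^n_{ij})$ be the irreducible representation with $u^n_{00}=\varphi_n$, and let $d_n$ be its quantum dimension. The fixed vector is an eigenvector of $F$ because $S^2B=B$, and $F_0=1$ because $\varphi_n$ is self-adjoint. So $h(\varphi_n\varphi_m)=\delta_{nm}/d_n$. The $R_n$ are orthogonal for the distribution $\mu$ of $x$, which has infinite support $X\subset[-1,1]$. Write
$$x\varphi_n=\sum_{|k-n|\le1}p(n,k)\varphi_k,\qquad b_n=p(n,n+1),\qquad c_n=p(n,n-1).$$
Then $\sum_kp(n,k)=1$ and $d_np(n,k)=d_kp(k,n)$.

We have $B=\bigoplus H_n$, where $H_n$ is spanned by the $u^n_{i0}$. From now on $U=U^1=(u_{ij})$, $v_{ij}=\pi(u_{ij})$, $x_i=u_{i0}$ and $t=1-x$. Then
\begin{equation}
\sum_i x_i^*\ot x_i=\sum_iF_ix_i\ot x_i^*,\qquad \sum_ix_i^*x_i=1,\qquad 2t=t^2+\sum_{i\ge1}x_i^*x_i\in I^2.
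\tag{2.5}
\end{equation}
Let $N$ be the span of the $x_i$, $i\geq1$. Since $H_1$ generates $B$, the ideal $I$ is generated by $N$ and $t$, both as a left and as a right ideal. Put $N_0=N\cap J^2$, and let its orthogonal complement $N_1$ in $N$ be spanned by the $x_i$, $i\in\T$. Then $N_1$ maps isomorphically onto the cotangent space $T=I/I^2$. By unitarity,
\begin{equation}
xu_{0j}=-\sum_{i\ge1}x_i^*u_{ij},\qquad j\ge1.
\tag{2.6}
\end{equation}

Let $W$ be any representation of $G$. By Frobenius reciprocity each irreducible constituent of $\bar W\ot U^n$ has quantum dimension at least $d_n/d(W)$. Each has at most one fixed vector, so
\begin{equation}
\dim\operatorname{Hom}_K(W,U^n)\le d(W)^2\qquad\text{for all } n.
\tag{2.7}
\end{equation}
The restriction of $W$ to $K$ has its own matrix $F^K$. Both $F$ and $F^K$ implement $S^2$ on $\pi(W)$, so $C=F(F^K)^{-1}$ is a positive $K$-intertwiner. The formula $(\id\ot\chi)W=CWC^{-1}$ defines a diagonalisable Hopf algebra automorphism $\chi$ of $\O$ with $\pi\chi=\pi$ and $\chi(w^*)=\chi^{-1}(w)^*$. Its eigenvalues are called \emph{weights}. Bases are always chosen so as to diagonalise $C$ and to fit the decomposition into $K$-submodules under consideration.

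\section{Results on the recurrence coefficients}

Let $L^2(B)$ be the completion of $B$ for $\langle w,w'\rangle=h(w^*w')$. Let $P_n$ be the projection onto $H_n$ and $\N=\sum nP_n$. Left and right multiplication by $y$ are denoted by $y_L$ and $y_R$.

The fixed vector $e_0\ot e_0$ of $U\ot U^n$ is a sum of fixed vectors in copies of the $U^k$, of squared lengths $p(n,k)$. Hence $\sum_{i,j}\|P_k(x_iu^n_{j0})\|^2=p(n,k)$. By Schur's lemma the component $m\colon H_1\ot H_n\to H_k$ of the multiplication satisfies
\begin{equation}
mm^*=p(n,k)\,d_1d_n/d_k,\qquad\text{and}\qquad \sum_i(x_i)_L^*P_k(x_i)_L=p(n,k)\quad\text{on }H_n.
\tag{3.1}
\end{equation}
The first formula also holds for $H_n\ot H_1\to H_k$. For $y\in H_1$ we split $y_L=y_L^++y_L^0+y_L^-$ according to the change of degree, and similarly $y_R$. Put $D_y=[\N,y_L]=y^+_L-y^-_L$ and
$$a_n=\sqrt{b_{n-1}c_n},\qquad \rho_n=d_n/d_{n-1}=b_{n-1}/c_n.$$

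\begin{proposition}
The sequence $\rho_n$ decreases to a limit $\rho\ge1$, and $a_{n+1}-a_n\to0$. For $y,z\in H_1$ the commutator $[D_y,z_R]$ is compact.
\end{proposition}

\begin{proof}
For $k=n,n\pm1$ consider the intertwiners
$$\alpha_k\colon H_n\ot H_1\to H_k\to H_1\ot H_n,\qquad \beta_k\colon H_n\ot H_1\to H_1\ot H_k\ot H_1\to H_1\ot H_n,$$
where each arrow is a component of the multiplication or its adjoint. Since $y_L^*$ commutes with $z_R$, we have $\sum\alpha_k=\sum\beta_k$. Let $\langle\alpha,\beta\rangle$ be the quantum trace of $\alpha^*\beta$ divided by $d_1^2d_n$. The $\alpha_k$ are mutually orthogonal. So are the $\beta_k$, since the partial trace over the last factor produces an intertwiner between two of the $H_k$. From (3.1) and associativity in top degree we get
$$\|\alpha_k\|^2=\|\beta_k\|^2=p(n,k)p(k,n),\qquad \langle\alpha_{n+1},\beta_{n-1}\rangle=b_nc_n=a_na_{n+1}\sqrt{\rho_{n+1}/\rho_n}.$$
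The Cauchy--Schwarz inequality gives $\rho_{n+1}\le\rho_n$, and $\rho\ge1$ since $d_n\ge1$. So the angle between $\alpha_{n+1}$ and $\beta_{n-1}$ tends to $0$. Hence
$$a_{n+1}^2=\langle\alpha_{n+1},\textstyle\sum\beta_k\rangle=a_{n+1}\bigl(a_n+o(1)\bigr).$$
Thus $a_{n+1}-a_n\to0$ and $\alpha_{n+1}-\beta_{n-1}\to0$. The latter also holds in operator norm, because the constituents of $H_n\ot H_1$ have quantum dimension at least $d_n/d_1$. So $[y_L^-,z_R^+]$ is compact, and by taking adjoints so is $[y_L^+,z_R^-]$. Clearly $[y_L^+,z_R^+]=0$.

For $k=n,n+1$ let $\gamma_k,\delta_k\colon H_1\ot H_n\ot H_1\to H_{n+1}$ be the multiplication in which first the last two, respectively the first two, factors are multiplied into $H_k$. Then $\gamma_n-\delta_{n+1}=\delta_n-\gamma_{n+1}$ and $\gamma_n\gamma_{n+1}^*=\delta_{n+1}\delta_n^*=0$, so that
$$\|\gamma_n-\delta_{n+1}\|^2=\gamma_n\delta_n^*+\delta_{n+1}\gamma_{n+1}^*.$$
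Up to bounded factors these two scalars are $\langle\alpha_{n+1},\beta_n\rangle$ formed at level $n$ and at level $n+1$. Both tend to $0$ by the previous paragraph. So $[y_L^+,z_R^0]$ is compact. Hence $y_L^+$ commutes with all $z_R$ modulo compact operators, and by taking adjoints so does $y_L^-$.
\end{proof}

\begin{corollary}
The set $X'$ of limit points of $X$ is either $\{1\}$ or an interval of positive length. If $\rho=1$, then $1\in X'$ and $\mu$ has no atoms.
\end{corollary}

\begin{proof}
The Jacobi matrix of $x$ has off-diagonal entries $a_n$ and diagonal entries $1-\kappa a_n+o(1)$, where $\kappa=\rho^{1/2}+\rho^{-1/2}$. Its essential spectrum $X'$ is the closed union of the spectra of its right limits \cite{LS}. These are the intervals $[1-(\kappa+2)a,1-(\kappa-2)a]$, where $a$ runs through the connected set of limit points of $(a_n)$. This proves everything except the statement on atoms.

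The operator $S^2$ is positive on each $H_n$ and commutes with $x_L$. By (2.3), $\Tr(S^2P_nw_LP_n)=d_nh(w)$ for $w\in B$, and hence for $w$ in its weak closure. Let $p$ be the spectral projection of $x$ at a point $s$. Left multiplication by $x-s$ is injective on $B$, since $(x-s)w=0$ implies $(x-s)E(ww^*)=0$. So $(x-s)\bigoplus_{k<n}H_k$ is an $S^2$-invariant subspace of $\bigoplus_{k\le n}H_k$ which is killed by $p$, and $S^2$ has trace $d_n$ on its complement. Therefore $h(p)\le d_n/(d_0+\dots+d_n)$, which tends to $0$ if $\rho=1$.
\end{proof}

\begin{lemma}
Suppose that $\rho>1$ and that $C=1$ for $U$. Let $f_k\in L^2(\A)$ be unit vectors tending weakly to $0$ with $\|yf_k-f_ky\|\to0$ for all $y\in H_1$. Then $\langle f_k,tf_k\rangle\to0$.
\end{lemma}

\begin{proof}
Put $Q_{ij}=\langle f_k,D_{x_i}(x_j^*f_k)\rangle$ and $\Lambda=b_\N-c_\N$. Since $(x_i)_R^*=F_i^{-1}(x_i^*)_R$, it follows from (3.1) and proposition~3.1 that
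$$\langle f_k,\Lambda f_k\rangle=\sum_i\langle x_if_k,D_{x_i}f_k\rangle=\sum_i\langle f_kx_i,D_{x_i}f_k\rangle+o(1)=\Tr(F^{-1}Q)+o(1).$$
Now $Q$ is a $K$-intertwiner and $F=F^K$, so $\Tr(F^{-1}Q)=\Tr(FQ)$. By (2.5) and (3.1) this equals $-\langle f_k,\Lambda f_k\rangle$. Hence $\langle f_k,\Lambda f_k\rangle\to0$. Modulo compact operators on $L^2(\A)$ we have $\Lambda=(\rho^{1/2}-\rho^{-1/2})a_\N$ and $t\le(\kappa+2)a_\N$.
\end{proof}

\section{Left and right multiplication by $x$}

For $u\in\O$ and a polynomial $f$ let $\Psi^uf$ be the polynomial $E(u^*f(x)u)$. The joint spectral measure $\nu^u$ of $(x_L,x_R)$ at $u$ is given by
\begin{equation}
\int f(s')g(s)\,d\nu^u(s',s)=h\bigl(u^*f(x)ug(x)\bigr)=\int(\Psi^uf)\,g\,d\mu.
\tag{4.1}
\end{equation}
So for each $s\in X$ there is a positive measure $\nu_s^u$ on $X$ with $(\Psi^uf)(s)=\int f\,d\nu^u_s$. By (2.3),
\begin{equation}
d\nu^u(s,s')=(F_iF_j)^{-1}d\nu^{u^*}(s',s)\qquad\text{for }u=u_{ij}.
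\tag{4.2}
\end{equation}
Let $\mathcal Y$ be $N$ or, provided that $\rho>1$, the span of all $u_{ij}$. In both cases $\mathcal Y^*=\mathcal Y$, and $\deg\Psi^uf-\deg f$ is bounded above for $u\in\mathcal Y$. For $N$ the bound is $2$. In the other case note that $\varphi_m$ can only occur in $\Psi^u\varphi_n$ if $d_m\le d_1^2d_n$.

\begin{proposition}
There are distinct algebraic functions $g_1,\dots,g_D$ such that for $u\in\mathcal Y$
\begin{equation}
(\Psi^uf)(s)=\sum_jw_j^u(s)f\bigl(g_j(s)\bigr)
\tag{4.3}
\end{equation}
with algebraic functions $w_j^u$, and each $g_j$ occurs for some $u$. The $g_j$ are the branches of a curve $\prod_j(s'-g_j(s))=0$ which is symmetric in $s$ and $s'$. They are non-constant, integral over $\C[s]$ and $O(s)$ at infinity. For all but finitely many $s\in X$ all $g_j(s)$ lie in $X$.
\end{proposition}

\begin{proof}
The matrix $UxU^*$ has its entries in $B$, say of degree at most $\delta$. For $k,l\le n$ the matrices $x^kUx^lU^*$ define $K$-intertwiners from $U\ot\bar U$ into $\bigoplus_{m\le(1+\delta)n}H_m$. By (2.7) they span a space of dimension $O(n)$. So there is a polynomial $\Phi\ne0$ with $\Phi(x_L,x_R)u_{ij}=0$ for all $i,j$.

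Let $\Psi$, $\nu$ and $\nu_s$ be the sums of $\Psi^u$, $\nu^u$ and $\nu^u_s$ over the $u_{ij}\in\mathcal Y$. The polynomials $m_n=\Psi(x^n)$ satisfy a linear recurrence over $\C(s)$. For $s\in X$ they are the moments of a positive measure, so the minimal recurrence has simple roots. Thus $m_n=\sum_jw_jg_j^n$ with $w_j\neq0$. For all but finitely many $s\in X$ we have $\nu_s=\sum w_j(s)\delta_{g_j(s)}$ with $w_j(s)>0$ and $g_j(s)\in X$. The other $\nu_s$ have finite support as well, because the Hankel determinants vanish. So the curve is the Zariski closure of the support of $\nu$, apart from isolated points. It is symmetric by (4.2), and hence no $g_j$ is constant. Since $\nu^u$ is dominated by a multiple of $\nu$, we obtain (4.3).

By inverting a Vandermonde matrix we write $w_jg_j^n$ as a combination of $m_n,\dots,m_{n+D-1}$ with algebraic coefficients independent of $n$. Now compare the orders of the poles as $n\to\infty$. It follows that $g_j$ has no pole at finite $s$ and is $O(s)$ at infinity.
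\end{proof}

From now on $\Psi$, $\nu$, $\nu_s$ and $w_j$ refer to $\mathcal Y=N$, so that $\Psi1=1-x^2$. Let $f$ be continuous with $0\le f\le1$ and support in $[1-\eta,1]$. Since $x_ix_i^*\le2F_i^{-1}t$ for $i\ge1$, the operator norm satisfies
\begin{equation}
\|f(x)y\|=O(\sqrt\eta)\quad\text{for }y\in I;\qquad\text{in particular}\quad\nu^y_s(\{1\})=0\quad\text{for }s\in X.
\tag{4.4}
\end{equation}

\begin{lemma}
\emph{(i)} Suppose there is $\delta>0$ such that for each $\eta>0$ some $s\in X\setminus\{1\}$ satisfies $\nu_s([1-\eta,1])\ge\delta(1-s)$. Then $T\ne0$.

\emph{(ii)} If $T\ne0$, then $\A\cap J^{2k-1}=\A\cap J^{2k}=t^k\A$ for $k\geq1$, and $H_1\cap J^3=0$.
\end{lemma}

\begin{proof}
If $I=I^2$, then $x_i=\sum_{j\ge1}y_{ij}x_j+y_it$ for $i\ge1$, with $y_{ij},y_i\in I$. By (4.4) and (2.5) we get $x_i^*f(x)^2x_i\le c\eta t$ with $c$ independent of $\eta$. This contradicts the assumption in (i).

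For (ii) take a functional $\xi$ on $\O$ which vanishes on $\C1+J^2$ but not on $N$, and put $\xi^*(u)=\overline{\xi(S(u)^*)}$. The functional $\psi=(\xi^**\xi)\circ E$ vanishes on $\C1+J^3$, and $\psi(x)=\sum|\xi(x_i)|^2>0$. Since $t^2\in J^4$, we have $\psi(\varphi_n)=\psi(x)R_n'(1)$. These numbers are distinct, because the recurrence relation gives
\begin{equation}
d_nb_n\bigl(R'_{n+1}(1)-R'_n(1)\bigr)=d_0+\dots+d_n.
\tag{4.5}
\end{equation}
As $\psi^{*j}(\varphi_n)=\psi(\varphi_n)^j$, the convolution powers $\psi^{*j}$, $0\le j<k$, are linearly independent on $\A$. They vanish on $J^{2k-1}$. So $\A\cap J^{2k-1}$ has codimension at least $k$, while $t^k\A\subset J^{2k}$. Finally, if $y\in H_1\cap J^3$, then $E(y^*y)\in t^3\A$ has degree at most $2$, so $y=0$.
\end{proof}

\section{The case of continuous spectrum}

In this section $X'$ is an interval. We write it as the image of the circle $z=e^{i\theta}$ under $s(z)=s_0+s_1(z+z^{-1})$, $s_1>0$.

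\begin{lemma}
There are angles $\theta_j$ with $g_j(s(z))=s(e^{i\theta_j}z)$. The $w^u_j$ are non-negative trigonometric polynomials in $\theta$, of degree at most $2$ if $u\in N$.
\end{lemma}

\begin{proof}
Put $\mathcal G(s(z))=\log|z|$ for $|z|\ge1$. All branches map $X'$ into $X'$. So $\max_j\mathcal G(g_j(s))-\mathcal G(s)$ is continuous, bounded, subharmonic off $X'$ and zero on $X'$. By the maximum principle $\mathcal G(s')\le\mathcal G(s)$ on the curve, and by symmetry equality holds. This gives the $\theta_j$.

Solving (4.3) shows that $w^u_j$ is rational in $z$. Its poles other than $0$ and $\infty$ lie where two branches meet, hence on the circle. There $0\le w_j^u\le\Psi^u1$, so there are no such poles. For $u\in N$ the sums $\sum_jw_j^u(g_j/z)^n$ are $O(z^2)$ at infinity, and the $g_j/z$ have distinct limits. Hence $w_j^u=O(z^2)$, and similarly $w_j^u=O(z^{-2})$ at $0$.
\end{proof}

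\begin{lemma}
If $\rho>1$, then $C=1$ for $U$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the span of all $u_{ij}$. Take $u=u_{ii}$, and let $w_0^u$ be the coefficient of the branch $s'=s$. Restricting (4.2) to the diagonal gives $w_0^u=F_i^{-2}w_0^{u^*}$. No other branch passes through $(1,1)$, and $(\Psi^uf)(1)=h_K(v_{ii}^*v_{ii})f(1)$. Evaluation at $s=1$ therefore gives $h_K(v_{ii}^*v_{ii})=F_i^{-2}h_K(v_{ii}v_{ii}^*)$, that is $F_i^K=F_i$.
\end{proof}

We return to $\mathcal Y=N$. Let $\Gamma$ be the group of rotations generated by the $\theta_j$, and let $\tilde\mu$ be the even measure on the circle which projects onto $\mu|_{X'}$. By (4.2) the reflection of $\nu$ is $\sum_{i\geq1} F_i^{-1}\nu^{x_i^*}$. If $w'_j$ is its coefficient for the angle $-\theta_j$, then outside a finite set
\begin{equation}
w_j(\theta)\,d\tilde\mu(\theta)=w_j'(\theta+\theta_j)\,d\tilde\mu(\theta+\theta_j).
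\tag{5.1}
\end{equation}
So for each $\gamma\in\Gamma$ we have $d\tilde\mu(\theta+\gamma)=r_\gamma(\theta)\,d\tilde\mu(\theta)$ outside a finite set, where $r_\gamma$ is a cocycle of rational functions of $z$. From $r_{-\gamma}(\theta)=r_\gamma(-\theta)=r_\gamma(\theta-\gamma)^{-1}$ we find $\int\log r_\gamma\,d\theta=0$.

Suppose that $1\in X'$ and $\theta_j\ne0$. Both trigonometric polynomials in (5.1) vanish at $\theta=0$ and at $\theta=-\theta_j$, by (4.4) and since $\Psi^y1$ vanishes at $1$ for $y\in N$. They are non-negative of degree at most $2$, so they are proportional. Hence
\begin{equation}
r_\gamma=1\quad\text{for all }\gamma\in\Gamma,\qquad\text{if }1\in X'.
\tag{5.2}
\end{equation}

\begin{proposition}
We have $\rho=1$ and $1\in X=X'$, and $\tilde\mu$ is invariant under $\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $\rho>1$. For an ergodic action of $\Z^D$, an additive cocycle whose generators have mean zero and lie in every $L^p$, $p<\infty$, grows sublinearly almost everywhere \cite{BD}. So for almost all $\theta_0$ we have $\log r_\gamma(\theta_0)=o(|\gamma|)$, where $|\gamma|$ is the word length. (For finite $\Gamma$ there is nothing to prove.) Fix such a $\theta_0$ for which the points $\pm(\theta_0+\gamma)$ are distinct and avoid all atoms and exceptional points. There are arbitrarily large $k$ for which $\sum_{k\le|\gamma|\le k+1}r_\gamma(\theta_0)$ is an arbitrarily small fraction of $\sum_{|\gamma|\le k}r_\gamma(\theta_0)$.

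For these $k$ take a very short arc $A_k$ around $\theta_0$, and let $f_k\in L^2(\mu)$ be the normalised indicator of the image of $\bigcup_{|\gamma|\le k}(A_k+\gamma)$. Then $f_k\to0$ weakly and
$$\sum_i\|x_if_k-f_kx_i\|^2=\int|f_k(s')-f_k(s)|^2\,d\nu\to0.$$
Lemmas 5.2 and 3.3 give $\langle f_k,tf_k\rangle\to0$. This is impossible if $1\notin X'$. If $1\in X'$, then by (5.2) the limit is the mean of $1-s(e^{i\theta})$ over the coset $\theta_0+\bar\Gamma$, which is positive. So $\rho=1$. The rest follows from corollary~3.2 and (5.2).
\end{proof}

\begin{proposition}
Either $x$ is central in $B$ and $T\ne0$, or the $R_n$ are ultraspherical polynomials.
\end{proposition}

\begin{proof}
If $\Gamma$ is trivial, then $\nu_s=(1-s^2)\delta_s$. So $x$ is central, and $T\neq0$ by lemma~4.2.

If $\Gamma$ has more than two elements, then $\cos\theta$ and $\cos2\theta$ have mean zero. So $x=\cos\theta$ and $d_1=1/h(x^2)=2$. Then $N=\C x_1=\C x_1^*$, and $1-x^2=x_1^*x_1$ commutes with $x_1$. Hence $g_j(s)=\pm s$, a contradiction.

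So let $\Gamma=\{0,\pi\}$. Then $\mu$ is symmetric on $[-1,1]$, and $\nu_s=(1-s^2)\bigl(c\,\delta_{-s}+(1-c)\delta_s\bigr)$ with $0<c\le1$. Thus $\Psi t\in J^4$ is not divisible by $t^2$. By lemma~4.2 we get $T=0$ and then $c=1$. So $x$ anticommutes with $N$.

Since $p(n,n)=0$, the map $\gamma=(-1)^\N$ is an automorphism of $B$. Put $\varepsilon_-=\varepsilon\gamma$. Fix $0\ne y\in N$, and let $\xi(w)$ be the derivative of $E(y^*w)$ at $s=1$. For $w\in\ker\varepsilon_-$ we have $ww^*\le c'(1+x)$. So for $w'\in I$ we find on $X$
$$|E(y^*ww')|^2\le E(y^*ww^*y)\,E(w'^*w')=O\bigl((1-s)^3\bigr).$$
Hence $\xi(ww')=\varepsilon_-(w)\xi(w')+\xi(w)\varepsilon(w')$ for all $w,w'\in B$. The map $\partial=(\id\ot\xi)\Delta$ then satisfies $\partial(ww')=\gamma(w)\partial w'+(\partial w)w'$. The element $\partial x=\sum_{i\ge1}\xi(x_i)S(x_i)^*$ is non-zero and anticommutes with $x$. So $\partial\varphi_n=(\partial x)R_n'(x)$. These are matrix elements of inequivalent representations. Therefore the $R_n'$ are orthogonal for $E\bigl((\partial x)^*\partial x\bigr)d\mu$, and the Sonine--Hahn theorem applies.
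\end{proof}

\begin{lemma}
If the $R_n$ are the ultraspherical polynomials with parameters $(\alpha,\alpha)$, then $d=2\alpha+3$ is an integer.
\end{lemma}

\begin{proof}
We have $d_1=d$, $d_2=\frac12(d-1)(d+2)$ and $d_1+d_3=\binom{d+2}3$. We use the graphical calculus for the self-duality (2.5) of $H_1$, and write $\tr$ for the quantum trace. Let $m\colon H_1\ot H_1\to B$ be the multiplication, let $e$ be the cup-cap, and let $\sigma$ be the self-adjoint involution with $-1$-eigenspace $\ker m$. By (3.1), $m^*m=\frac d{d+2}(1+e+\sigma)$. By (2.3) the functional $h(y_1y_2y_3y_4)$ is invariant under rotation, and rotation interchanges $1$ and $e$. So $\sigma$ is invariant under rotation. Since $\sigma e=e$ and $\sigma^2=1$, it satisfies the first two Reidemeister moves.

On $H_1^{\ot3}$ put $W=\sigma_1\sigma_2$. These moves give $\tr W^{\pm1}=\tr W^{\pm2}=d$. Moreover $\tr(W^k\sigma_i)=d^2$, because $W^k\sigma_i$ is conjugate to $\sigma_1$ or $\sigma_2$. So the positive operator
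$$\tfrac1{36}\,|1+W+W^2|^2\,(2+\sigma_1+\sigma_2)$$
has trace $\binom{d+2}3$. It equals $1$ on the orthogonal complement of the kernel of $H_1^{\ot3}\to B$, which has quantum dimension $d_1+d_3$. Hence it vanishes on that kernel, and this forces $W^3=1$. So the $\sigma_i$ give representations of the symmetric groups. The antisymmetriser on $H_1^{\ot k}$ has trace $\binom dk$, which must be non-negative for all $k$.
\end{proof}

\section{The case of discrete spectrum}

In this section $X'=\{1\}$, and we regard elements of $\A$ as polynomials in $t$. For each $\eta>0$ only finitely many $\nu_s$ charge the finite set $X\setminus[1-\eta,1]$. So $T\ne0$ by lemma~4.2.

\begin{proposition}
Suppose that $x$ is not central in $B$. Then there are $q\in(0,1)$, $t_0>0$, $a$ and $b$ such that $t/t_0$ has the distribution \emph{(2.1)}. For $y\in N_1$,
\begin{equation}
(\Psi^yf)(t)=A_+(y)\,t(1-bqt/t_0)f(qt)+A_-(y)\,t(1-t/t_0)f(t/q)
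\tag{6.1}
\end{equation}
with $A_\pm(y)\ge0$. The elements of $N_0$ commute with $t$.
\end{proposition}

\begin{proof}
For $y\in N$ the polynomial $\Psi^y(t^k)$ lies in $J^{2k+2}$ and has degree at most $k+2$. By lemma~4.2 it is $t^k$ times a combination of $t$ and $t^2$. Comparing poles as in proposition~4.1 shows that each branch has the form $t\mapsto gt$ with a constant $g>0$. Its coefficient $w_g^y$ is a combination of $t$ and $t^2$.

By assumption and by symmetry some $g=q^{-1}>1$ occurs. Let $w^y_g\ne0$. If $t>0$ is a mass point, then either $w_g^y(t)=0$ or $gt$ is a mass point. The support is bounded, so $w_g^y$ has a positive zero $t_0$, necessarily unique, and the positive mass points are $t_0q^j$, $j\in\Z_+$. This determines $q$ and $t_0$. So $g\in\{q^{-1},1,q\}$ for all branches, and $w^y_{1/q}$ is a multiple of $t(1-t/t_0)$. Let $\mu_j$ be the mass at $t_0q^j$. For $y=x_i$, (4.2) gives
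$$\mu_j\,w_q^y(t_0q^j)=F_i^{-1}\mu_{j+1}\,w^{y^*}_{1/q}(t_0q^{j+1}),\qquad\text{whence}\qquad\frac{\mu_{j+1}}{\mu_j}=\frac{\tau+\tau'q^j}{1-q^{j+1}}$$
with $0\le\tau<1$. The minimum of $\int|P|^2d\mu$ over the polynomials $P(t)$ of degree at most $n$ with $P(0)=1$ is $1/(d_0+\dots+d_n)$. So there is no mass at $t=0$. Taking $P=\prod_{j<n}(1-t/(t_0q^j))$ gives $\sum_{j\ge n}\mu_j\ge d_1^{-n}/(n+1)$, so that $\tau>0$. With $\tau=aq$ and $\tau'=-abq^2$ we obtain (2.1) and the form of $w_q^y$. The latter extends to all $y\in N$, since eigenvectors of $S^2$ with different eigenvalues give no cross terms.

For $y\in N_0$ we have $\Psi^y1\in t^2\A$, so $w^y_q=w^y_{1/q}=0$. Let $y\in N_1$. By (2.6) we can write $y=\partial x$, where $\partial=(\xi\ot\id)\Delta$ and $\xi$ vanishes on $\C1+J^2$. On $\A$ the map $\partial$ is a derivation, and $\partial\varphi_n\in H_n$. Hence
$$\int\frac{f(s')-f(s)}{s'-s}\,d\nu^y(s',s)=\langle y,\partial f(x)\rangle=d_1\|y\|^2\int sf(s)\,d\mu(s),$$
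where the quotient is $f'(s)$ on the diagonal. This extends from polynomials to $C^1$-functions. Take $f$ supported near an isolated point $s\in X$ with $f(s)=0$ and $f'(s)=1$. It follows that $w_1^y=0$.
\end{proof}

\section{The braiding on the cotangent space}

In this section and the next $T\ne0$. The graded Hopf algebra $\bigoplus J^n/J^{n+1}$ projects onto $\O(K)$. By Radford's theorem \cite{Ra} it is a biproduct $\B\#\O(K)$, where
$$\B=\bigoplus\B_n,\qquad\B_n=(B\cap J^n)/(B\cap J^{n+1}),$$
is a Hopf algebra in the category of Yetter--Drinfeld modules over $\O(K)$. The action is $\ad$, the coaction is $(\pi\ot\id)\Delta$, and the braiding is $\sigma(w\ot w')=w_{(-1)}\ad w'\ot w_{(0)}$. The $*$-algebra $\B$ is generated by $\B_1=T$. By lemma~4.2 its $K$-invariants are $\C[t]$, with $t\in\B_2$. The automorphism $\chi$ commutes with the action and the coaction, and $S^2\ot S^2$ commutes with $\sigma$.

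For $i\in\T$ let $y_i\in T$ be the class of $x_i$, and put $z_i=y_i^*$. Define a representation $L$ of $\O(K)$ by $u\ad z_l=\sum_jL_{jl}(u)z_j$. Then
$$\sigma(z_i\ot z_j)=\sum\sigma^{kl}_{ij}z_k\ot z_l,\qquad\sigma^{kl}_{ij}=L_{kj}(v_{il}^*).$$
Write the component in $T\ot\B$ of the coproduct of $w\in\B$ as $\sum z_j\ot\partial_jw$. Then
\begin{equation}
\partial_j(ww')=(\partial_jw)w'+\sum_lL_{jl}(w_{(-1)})w_{(0)}\,\partial_lw',\qquad\partial_jz_l=\delta_{jl},\qquad\partial_jt=y_j,
\tag{7.1}
\end{equation}
where the last formula follows from (2.6). In particular the multiplication $M\colon T\ot T\to\B_2$ followed by the coproduct $\B_2\to T\ot T$ is $1+\sigma$.

Put $\omega=\sum z_i\ot y_i=\sum F_iy_i\ot z_i$. By (2.5) we have $M\omega=2t$, while the coproduct sends $t$ to $\omega$. So $\sigma\omega=\omega$. Writing out $\sigma^{-1}\omega=\omega$ gives the equivalent formulas
\begin{equation}
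\sum_lL_{jl}(S^{-1}v_{li})=\delta_{ij}F_i,\qquad\sum_lF_l^{-1}\sigma_{il}^{jl}=\delta_{ij}.
\tag{7.2}
\end{equation}
For an array $Z$ put $\hat Z=\sum z_i\ot z_j\ot Z_{ji}$. By unitarity of $(v_{ij})$,
\begin{equation}
Z_{ji}=\sum_{k,l}L_{jl}(v_{ik})Z'_{kl}\quad\text{for all }i,j\qquad\Longrightarrow\qquad\sigma\hat Z=\hat Z'.
\tag{7.3}
\end{equation}

\begin{lemma}
The $K$-module $T$ is irreducible or the sum of two mutually dual irreducible modules. In the second case each summand, spanned by the $y_i$ with $i\in\mathcal S$, satisfies $\sum_{\mathcal S}z_iy_i=\sum_{\mathcal S}F_iy_iz_i=t$.
\end{lemma}

\begin{proof}
Let $P\ne0,1$ be a $K$-equivariant projection of $T$, and define $P^t$ by $(P\ot1)\omega=(1\ot P^t)\omega$. This is an idempotent whose range is dual to that of $P$. The invariant $M(P\ot1)\omega$ equals $ct$ for some $c$. Apply the coproduct and use $\sigma(P\ot1)=(1\ot P)\sigma$ to get $P+P^t=c$. Hence $c=1$ and $P^t=1-P$. This holds for every such $P$, and the lemma follows.
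\end{proof}

\begin{proposition}
If $x$ is central in $B$, then the $R_n$ are Jacobi polynomials with parameters \emph{(1.1)}, up to an affine change of variable.
\end{proposition}

\begin{proof}
Apply $\partial_j$ to $ty_i=y_it$. By (7.3) the tensor $Y=\sum z_i\ot z_j\ot y_jy_i$ satisfies $\sigma Y=Y$. Give $T$ the inner product for which the $z_i$ are orthonormal. The slices of $Y$ span $(\ker M)^\perp$, so $\sigma=1$ on $(\ker M)^\perp$. Since $1+\sigma$ factors through $M$, we have $\sigma=-1$ on $\ker M$. Thus $\sigma$ is a unitary involution and $M\sigma=M$.

If $T$ is reducible, then $\sigma$ interchanges $\sum_{\mathcal S}z_i\ot y_i$ and $\sum_{\mathcal S}F_iy_i\ot z_i$, and comparing norms gives $\sum_{\mathcal S}F_i^{-1}=\sum_{\mathcal S}F_i$. So $T$ has weight $1$. This is also true if $T$ is irreducible, since $T^*=T$. By lemma~4.2 the space $N_0$ embeds in $\B_2$. Hence $C=1$ for $U$.

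Next we show that $x$ commutes with all $u_{ij}$. Since $\omega$ is invariant, $\sigma_1\sigma_2(\omega\ot y)=y\ot\omega$. As $\sigma^2=1$, also $\sigma_2\sigma_1(y\ot\omega)=\omega\ot y$. So $u\ad t=\varepsilon(u)t$ in $\B$ for the matrix elements $u$ of $T$. The same follows for those of $T\ot T$ and hence of $N_0$. Thus $u_{ij}\ad t\equiv\delta_{ij}t$ modulo $J^3$. Put
$$\Omega f=d_1^{-1}\sum_{i,k}F_i\,u_{ik}f(x)u_{ik}^*\in\A.$$
Then $\Omega x\equiv x$ modulo $t^2$. By (2.3) and $F=F^K$ we have $E_l(\sum_iF_i^2u_{ik}^*u_{ik})=1$ and $h\Omega=h$. Moreover $d_1\Omega x$ is the diagonal matrix element of the unitarised representation $U\ot U\ot\bar U$ at $\sum F_i^{1/2}e_i\ot e_0\ot\bar e_i$. So $\Omega x=\sum_{n\ge1}p_n\varphi_n$ with $p_n\ge0$, $\sum p_n=1$ and $\sum p_nR_n'(1)=1$. Now (4.5) gives $\Omega x=x$, and so
$$\sum_{i,k}F_i\,h\bigl([x,u_{ik}][x,u_{ik}]^*\bigr)=d_1h\bigl(x^2-2x\,\Omega x+\Omega(x^2)\bigr)=0.$$

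The $u_{ij}$ generate a Hopf $*$-subalgebra, whose adjoint action fixes $x$. By (2.4) it preserves $H_1$. So $H_1$ is a Yetter--Drinfeld module over it, with the $G$-equivariant braiding
$$\Sigma(x_i\ot w)=\sum_j(u_{ij}\ad w)\ot x_j.$$
The spaces $t\ad H_1$ and $N\ad H_1$ lie in $H_1\cap J^3=0$. For $N_1\ad N_1$ this is the identity $M(1-\sigma)=0$ combined with (2.4), and in the other cases it is immediate. By (2.6) we get $u_{0j}\ad w=u_{j0}\ad w=\delta_{j0}w$ for $w\in H_1$. Hence
$$\Sigma(w\ot x)=\Sigma^*(w\ot x)=x\ot w,\qquad\Sigma(x\ot w)=w\ot x.$$
An intertwiner vanishing on $H_1\ot x$ is zero, because $H_1$ is irreducible. So $\Sigma=\Sigma^*=\Sigma^{-1}$.

A Yetter--Drinfeld braiding is natural in its first argument for all $G$-intertwiners. Being involutive, $\Sigma$ is natural in both. So it defines a unitary symmetry on the full tensor subcategory generated by $H_1$. By (2.4) the algebra $B$ is commutative for this symmetry. In particular $\Sigma$ fixes the invariant vector in (2.5), so the symmetry is even. By the Doplicher--Roberts theorem \cite{DR} the subcategory is equivalent, as a symmetric $C^*$-tensor category, to the representation category of a compact Lie group $G_0$. The equivalence carries $B$ to an ergodic action of $G_0$, cf.\ \cite{DV}, on a commutative algebra, hence to the representative functions on some $G_0/K_0$. By (3.1) it preserves the numbers $p(n,k)$. So the $R_n(x)$ are the spherical functions of $G_0/K_0$.

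On $G_0/K_0$ the function $x$ separates the $K_0$-orbits, and $\sqrt{2-2x}$ is the Euclidean distance to the base point in the orbit of $e_0$. So $G_0/K_0$ is two-point homogeneous. It is connected, for otherwise some $\varphi_n$ with $n\geq1$ would take only finitely many values. Wang's theorem gives (1.1).
\end{proof}

\section{The parameters of the little $q$-Jacobi polynomials}

We are left with the situation of proposition~6.1. Put $\tau=aq$. By (6.1) the operator $(t_L-qt_R)(t_L-q^{-1}t_R)$ kills $T$. So every element of $\B$ is killed by a product of factors $t_L-q^kt_R$, and we can form the Ore localisation $\B[t^{-1}]$. There $y=y^++y^-$ for $y\in T$, with $ty^\pm=q^{\pm1}y^\pm t$. Averaging over $K$ gives a map $E\colon\B[t^{-1}]\to\C[t^{\pm1}]$. For $Z$ of degree $2k-1$ we have
\begin{equation}
F_l\,E(Zy_l^\pm)=(\tau q^k)^{\pm1}E(y_l^\pm Z).
\tag{8.1}
\end{equation}
Indeed, clear denominators and lift to $B$. Then (2.3) gives $F_l\mu_jE(Zy_l^\pm)(t_0q^j)=\mu_{j\pm1}E(y_l^\pm Z)(t_0q^{j\pm1})$, and we let $j\to\infty$.

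Put $\zeta_j=(1-q)^{-1}(y_j^+-qy_j^-)t^{-1}$, so that $[\zeta_j,t]=y_j$. Then
\begin{equation}
\partial_jw=\zeta_jw-\sum_lL_{jl}(w_{(-1)})w_{(0)}\zeta_l,\qquad w\in\B.
\tag{8.2}
\end{equation}
To see this, note that the difference of the two sides obeys the Leibniz rule (7.1) and kills $t$. So it commutes with $t_L$ and $t_R$. Its value at $y\in T$ therefore only has components on which conjugation by $t$ acts as $q^{\pm1}$. But on each side of (8.2) only the eigenvalues $1$ and $q^{\pm2}$ occur. So the difference vanishes on $T$, and hence on $\B$.

For signs $e,e'$ put $Y_{ee'}=\sum z_k\ot z_l\ot y_l^ey_k^{e'}$. Take $w=y_i$ in (8.2), apply (7.3) and separate the eigenvalues. We find
\begin{equation}
\sigma Y_{++}=qY_{++},\qquad\sigma Y_{--}=q^{-1}Y_{--},\qquad(1+\sigma)(qY_{+-}-Y_{-+})=(1-q)\,\omega\ot t.
\tag{8.3}
\end{equation}

Let $V$ be an eigenspace of $\chi$ in $T$, spanned by the $z_i$, $i\in\V$. Then $\sigma$ preserves $V\ot V$. Put $f=\sum_\V F_i$ and $f'=\sum_\V F_i^{-1}$.

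\begin{lemma}
We have $T=V\oplus V^*$ with $V$ irreducible of weight different from $1$. After possibly interchanging $V$ and $V^*$, we have $tx_i=qx_it$ for $i\in\V$.
\end{lemma}

\begin{proof}
On the span of the $x_i$, $i\in\V$, the forms $A_\pm(y)$ of (6.1) are multiples of $h(y^*y)$. This is Schur's lemma if $V$ is irreducible. Otherwise $V=T$ has weight $1$. Then lemma~7.1 shows that $A_++A_-$ is such a multiple, as the two summands have the same quantum dimension. By (6.1), $h(y^*y)$ is a combination of $A_+$ and $A_-$ with unequal coefficients, and the claim follows.

So by (8.1) there are $\beta_\pm\ge0$ such that for $i,j\in\V$
$$E(y_j^\pm z_i)=\delta_{ij}\alpha_\pm t,\qquad F_jE(z_iy_j^\pm)=\delta_{ij}(\tau q)^{\pm1}\alpha_\pm t,\qquad\alpha_+=\frac{\beta_+}{\tau q},\quad\alpha_-=\beta_-.$$
Apply $E$ to (8.2) with $w=z_i$ and use (7.2). This gives
\begin{equation}
\beta_++\beta_-=\tau(1-q)/(1-\tau).
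\tag{8.4}
\end{equation}

Define operators $\Gamma_{ee'}$ on $V\ot V$ by $(\Gamma_{ee'})^{kl}_{ij}\,t^2=E(y_l^ey_k^{e'}z_iz_j)$. Multiply formula (8.2) for $\partial_k(z_iz_j)$ on the left by $y^e_l$ and apply $E$. The left hand side becomes $\alpha_e(1+\sigma)^{kl}_{ij}t$. For the last term note that the tensor $\Theta(l,i,j,m)=E(y^e_lz_iz_j\zeta_m)$ is $K$-invariant, so that
$$\sum_{i',j'}v_{ii'}^*v_{jj'}^*\,\Theta(l,i',j',m)=\sum_{l',m'}v_{l'l}^*\,S^{-1}(v_{mm'})\,\Theta(l',i,j,m').$$
Apply $L_{km}$ and sum over $m$. By (7.2) the result is $\sum\sigma^{kl}_{l'm'}F_{m'}\Theta(l',i,j,m')$, and (8.1) moves $\zeta_{m'}$ to the front. Together with (8.3) this yields
\begin{equation}
\begin{aligned}
(1-q)\alpha_+(1+\sigma)&=q^2(1-\tau q)\Gamma_{++}-q\Gamma_{+-}+(\tau q)^{-1}\sigma\Gamma_{-+},\\
(1-q)\alpha_-(1+\sigma)&=(\tau q^2)^{-1}(1-\tau q)\Gamma_{--}+\Gamma_{-+}-\tau q^2\sigma\Gamma_{+-}.
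\end{aligned}
\tag{8.5}
\end{equation}

Let $Q_\pm$ be the spectral idempotent of $\sigma$ on $V\ot V$ for the eigenvalue $q^{\pm1}$. By (8.3),
$$Q_\pm\Gamma_{\pm\pm}=\Gamma_{\pm\pm},\qquad Q_\pm\Gamma_{\mp\mp}=0,\qquad Q_\pm\Gamma_{-+}=qQ_\pm\Gamma_{+-}.$$
Put $\tr=\Tr((F\ot F)\,\cdot\,)$. Since $\sum_\V F_ky_k^\pm z_k=f\alpha_\pm t$, we have $\tr\Gamma_{\pm\pm}=q^{\mp1}f^2\alpha_\pm^2$. Multiply (8.5) on the left by $Q_\pm$ and eliminate $Q_\pm\Gamma_{+-}$. This is possible because $q-\tau q^2\sigma$ is invertible on the range of $Q_+$, and $\sigma/\tau-q$ on that of $Q_-$. Taking traces we obtain
\begin{equation}
(\beta_\pm-\lambda\beta_\mp)\tr Q_\pm=\frac{1-\tau q}{\tau(1-q^2)}\,f^2\beta_\pm^2,\qquad\lambda=\frac{q(1-\tau)}{1-\tau q^2}.
\tag{8.6}
\end{equation}

The $Q_\pm$ commute with $F\ot F$, so $\tr Q_\pm\ge0$ and $\tr Q_++\tr Q_-\le f^2$. Suppose that $\beta_+\beta_-\ne0$. Then $\beta_\pm-\lambda\beta_\mp>0$, and (8.6), the Cauchy--Schwarz inequality and (8.4) give
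$$1\ge\frac{1-\tau q}{\tau(1-q^2)}\,\frac{\beta_++\beta_-}{1-\lambda}=\frac{(1-\tau q)(1-\tau q^2)}{(1-q^2)(1-\tau)(1+\tau q)}.$$
With $p=\sqrt q$, the numerator minus the denominator on the right equals
$$(q-\tau p)^2+\tau(1-p)^2(1+2p+p^2+2p^3+p^4)>0.$$
This is a contradiction. So exactly one of $\beta_\pm$ is non-zero. Since $*$ interchanges the two commutation rules, $V^*\ne V$. Now use (6.1) and lemma~7.1.
\end{proof}

Thus $\beta_-=0$. Lemma~7.1 gives $f'\beta_+=f\alpha_+=1$, so by (8.4)
\begin{equation}
f'=\frac{\tau^{-1}-1}{1-q},\qquad f=\tau qf'.
\tag{8.7}
\end{equation}

\begin{lemma}
We have $a=q^{r-1}$ for an integer $r\ge1$. Moreover $\operatorname{Hom}_K(V\ot V,W)$ is one-dimensional, where $W=M(V\ot V)$.
\end{lemma}

\begin{proof}
Apply $\partial_j$ to $ty_i=qy_it$ for $i,j\in\V$. As in proposition~7.2 it follows that on $V\ot V$ we have $\sigma=q$ on $(\ker M)^\perp$ and $\sigma=-1$ on $\ker M$. So $\sigma$ defines representations of the Hecke algebras. Their antisymmetrisers satisfy
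$$(1+q^{-1}+\dots+q^{-k})\,\Pi_{k+1}=\Pi_k\bigl(1-(q^{-1}+\dots+q^{-k})\sigma_k\bigr)\Pi_k.$$
Let $\tr'$ be the trace weighted by $F^{-1}$ in each factor, so that $\tr'\Pi_k\ge0$. By (7.2) the right hand side has trace $(f'-q^{-1}-\dots-q^{-k})\tr'\Pi_k$. The factor is negative for large $k$, so it has to vanish for some $k=r$. Now (8.7) gives $\tau=q^r$.

For $i,j\in\V$, $w\in W$ and $w'\in W^*$ we have $\partial_i\partial_j(ww')=(\partial_i\partial_jw)w'$ by (7.1), and the $\partial_i\partial_j$ separate the points of $W$. So the multiplication $W\ot W^*\to\B_4$ is injective. The invariants of $\B_4$ are $\C t^2$, hence $W$ is irreducible. On $V\ot V$ we have $\tr'1=f'^2$ and $\tr'\sigma=f'$. So $(\ker M)^\perp\cong W$ has trace $(f'^2+f')/(1+q)$, whereas $\ker M$ has the smaller trace $(qf'^2-f')/(1+q)$. Therefore $W$ does not occur in $\ker M$.
\end{proof}

\begin{lemma}
We have $b=1$.
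\end{lemma}

\begin{proof}
Let $\gamma\ne1$ be the weight of the $x_i$, $i\in\V$. The space $N_0$ commutes with $t$ and embeds in the degree two part of $\B[t^{-1}]$, so it has weight $1$. The products of $n$ of the $x_i$, $i\in\V$, are not all zero by lemma~7.1. So $H_n$ contains the weight $\gamma^n$. Consequently $U^n$ does not occur in $U\ot U$ for $n>2$.

Since $U$ is self-conjugate, we can write $u_{0j}^*=\sum_lu_{0l}A_{lj}$. For $i,j\in\V$ put $w_{ij}=\sum_lu_{il}A_{lj}$. This element has weight $\gamma^2$, which does not occur in $\O/J^2$. So $w_{ij}\in J^2$. The arrays $w_{ij}$ and $x_iu_{0j}^*$ transform in the same way under $K$ on both sides, and the part of weight $\gamma^2$ in $J^2/J^3$ is $W^*\#\O(K)$. Multiplying on the right by the matrix $(S(v^*_{jk}))$ turns such an array into a $K$-intertwiner $V^*\ot V^*\to W^*$. By lemma~8.2,
\begin{equation}
w_{ij}\equiv c\,x_iu_{0j}^*\pmod{J^3}
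\tag{8.8}
\end{equation}
for a constant $c$.

Apply $(E_r\ot\id)\Delta$ to (8.8) and calculate modulo $J^2\ot\O+\O\ot J^2$. The left hand side gives $x_i\ot u_{0j}^*$. The orthogonality relations for $K$ show that $x_iu_{0j}^*$ gives
$$x_i\ot u_{0j}^*+\frac1f\sum_{k\in\V}u_{ik}u_{0k}^*\ot\sum_{l\in\V}F_lx_lu_{lj}^*\equiv\Bigl(1+\frac1f\Bigr)x_i\ot u_{0j}^*,$$
where we have used unitarity and (2.3). So $c=f/(1+f)$.

The element $Z=\sum_{i,j\in\V}w_{ij}^*w_{ij}$ lies in $\A$ and has degree at most $2$, by the first paragraph. Applying $S$ to lemmas 7.1 and 8.1 we get $\sum_\V u_{0j}u_{0j}^*\equiv t$ modulo $J^3$ and $tu_{0j}=qu_{0j}t$. So (8.8) gives $Z\equiv c^2t^2/q$ modulo $J^5$. By lemma~4.2 this is an equality. Apply $h$ to find
$$\frac{ff'}{d_1}=\frac{c^2}q\Bigl(1+\frac1{d_1}\Bigr),\qquad\text{so that}\qquad d_1=q^{-r}(1+f)^2-1=\frac{(1-q^r)(1-q^{r+2})}{q^r(1-q)^2}$$
by (8.7). On the other hand $t$ has mean $1$ and variance $1/d_1$, so $d_1$ is given by (2.2) with $aq=q^r$. Hence $(1-bq^{r+2})/(1-bq)=(1-q^{r+2})/(1-q)$, that is $b=1$.
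\end{proof}

Collecting the cases we arrive at the main result.

\begin{theorem}[Spherical functions of quantum Gelfand pairs of rank one]
A system of polynomials $R_n$, $n\in\Z_+$, with $\deg R_n=n$ is the system of zonal spherical functions of a Gelfand pair $(G,K)$, with $G$ a compact quantum group and $K$ a quantum subgroup, if and only if it is, up to normalisation and an affine change of variable, one of the following:
\begin{enumerate}
\item[(i)] the Jacobi polynomials $P_n^{(\alpha,\beta)}$ with $(\alpha,\beta)$ as in \emph{(1.1)};
\item[(ii)] the little $q$-Jacobi polynomials $p_n(\,\cdot\,;q^{r-1},1;q)$ with $0<q<1$ and $r=1,2,\dots$
\end{enumerate}
\end{theorem}

\begin{proof}
The families in (i) occur for the spheres and projective spaces \cite{Ga}. Those in (ii) occur for $G=U_{\sqrt q}(r+1)$ and $K=U_{\sqrt q}(r)\times U(1)$, cf.\ \cite{NYM}, \cite{DS}.

Conversely, by corollary~3.2 the set $X'$ is an interval or $\{1\}$. In the first case propositions 5.4 and 7.2 and lemma~5.5 give (i). In the second case $T\ne0$, and $x$ is not central by proposition~7.2. Then proposition~6.1 and lemmas 8.2 and 8.3 give (ii).
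\end{proof}

\noindent\emph{Remark.} 1. The big $q$-Legendre polynomials $P_n(x;1,1,c,d;q)$, $c,d>0$, are not in the list. So the coideal in \cite{Koe} cannot be traded for a single quantum subgroup by passing to another compact quantum group. Likewise no such pair yields Jacobi or little $q$-Jacobi polynomials with parameters other than the known ones.

2. In all cases the point $x=1$, which corresponds to the counit, lies in the support of the orthogonality measure, although $G$ need not be coamenable.

\end{document}
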